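\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\name}[1]{\textsc{#1}}

\title[Modular invariants via roots of binary forms]{A short proof of Shank's conjecture via the roots of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a finite dimensional representation of the cyclic group $C_p$ over a field $\F$ of characteristic $p$. R.~J.~Shank conjectured, and D.~L.~Wehlau proved, that $\F[V]^{C_p}$ is generated by one norm for each indecomposable summand of $V$, finitely many transfers, and finitely many invariants which lift to characteristic zero. We give a short self-contained proof. Splitting a binary form into linear factors reduces the problem to copies of the two dimensional representation, where it is settled by a divisibility argument and Capelli's identity. The proof uses neither the periodicity theorem nor decompositions of tensor products, and it gives the liftable generators explicitly.
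\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\F$ be a field of characteristic $p>0$ and let $C_p=\langle\sigma\rangle$ act linearly on a finite dimensional $\F$-space $V$. The action extends to $\F[V]$, the symmetric algebra of $V^*$, and one would like generators for the fixed subring $\F[V]^{C_p}$. Putting $\sigma$ in Jordan form gives
$$V=V_{n_1}\oplus\dots\oplus V_{n_r},\qquad 1\le n_i\le p,$$
where $\sigma$ acts on $V_n$ by a single unipotent block of size $n$.

The cases $V_2$ and $V_3$ go back to \name{Dickson} \cite{D}. For $m\,V_2$, generators were proposed by \name{Richman} \cite{R} and established by \name{Campbell} and \name{Hughes} \cite{CH}; a second proof is due to \name{Campbell}, \name{Shank} and \name{Wehlau} \cite{CSW}. After treating $V_4$ and $V_5$, \name{Shank} \cite{S1,S2} conjectured that three kinds of invariants always suffice: norms, transfers, and reductions of invariants in characteristic zero.

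\name{Wehlau} \cite{W} proved the conjecture, and his is the only proof that we have found in the literature. It has three stages. The periodicity theorem \cite{AF,HK,SW} disposes of large degrees. In small degrees, symmetric powers are split off from tensor powers. The last and longest stage constructs explicit decompositions of a tensor product of two Jordan blocks, in characteristic $0$ and in characteristic $p$, and matches their summands with the help of the representation rings.

Here we prove the same theorem from three elementary statements, Lemma~\ref{large}, Proposition~\ref{small} and Lemma~\ref{roots}. The whole argument occupies Sections~\ref{vector} and~\ref{forms}. It needs no representation theory, and no earlier result on modular invariants is assumed.

The tools are classical. Covariants of a binary form were written in terms of its roots in the nineteenth century; see \name{Kung} and \name{Rota} \cite[\S4]{KR}. Induction by Capelli's identity is the method of \name{Weyl} \cite[Chapter~II]{We} for vector invariants in characteristic zero. Averaging over a symmetric group also appears in \cite{W}, where the group permutes the $d$ factors of a monomial and one needs $d<p$. Our group permutes the $n-1$ roots of a form, so it is available in every degree. This exchange is the idea behind Hermite reciprocity, whose modular versions were studied by \name{Almkvist} \cite{A}. The two statements of Section~\ref{vector} are known, being consequences of periodicity and of \cite{CH}, and the way our induction stops at degree $p-1$ parallels the lattice paths of escape height $p-1$ in \cite{CSW}. Our contribution is the short proofs of these two statements, and the observation that the general conjecture follows from them by passing to the roots.

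\section{Preliminaries}

Put $\Delta:=\sigma-1$. The invariants form the kernel of $\Delta$, which is defined over the prime field. Hence generators over $\Fp$ are also generators over $\F$, and we take $\F=\Fp$.

\subsection{Reduction modulo $p$}
Let $M_n$ be the lattice $\Z^n$ with $\sigma$ acting by a unipotent Jordan block, and put $M:=M_{n_1}\oplus\dots\oplus M_{n_r}$. For a commutative ring $K$ write $K[M]$ for the symmetric algebra of $K\otimes M^*$. Thus $\Fp[M]=\Fp[V]$. Let $\rho$ denote reduction modulo $p$. As in \cite{W}, an \emph{integral invariant} is an element of $\rho(\Z[M]^\sigma)$. The ring $\C[M]^\sigma$ is isomorphic to the ring of covariants of binary forms of degrees $n_1-1,\dots,n_r-1$ (see \cite[\S5]{W}), although we will not need this.

Let $\Zp$ be the localization of $\Z$ at $p$. Denominators in $\Zp$ can be cleared by an integer congruent to $1$ modulo $p$, so
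$$\rho(\Zp[M]^\sigma)=\rho(\Z[M]^\sigma).$$

A summand $V_1$ merely adjoins one variable to the ring of invariants, and this variable is an integral invariant. We therefore assume that $2\le n_i\le p$ for all $i$.

For each $i$ choose any $z_i\in V_{n_i}^*\setminus\Delta(V_{n_i}^*)$. Lift it to $M_{n_i}^*$, keeping the same name, and put $z_{ik}:=\Delta^k(z_i)$. Then $z_{i,n_i}=0$. The $z_{ik}$ with $0\le k<n_i$ form a basis of $V_{n_i}^*$, and hence also of $\Zp\otimes M_{n_i}^*$. So for $K=\Fp$ and for $K=\Zp$,
$$K[M]=K[z_{ik}\mid 1\le i\le r,\ 0\le k<n_i],\qquad \sigma(z_{ik})=z_{ik}+z_{i,k+1}.$$
For $\dd=(d_1,\dots,d_r)$, the component $K[M]_\dd$ of multi-degree $\dd$ consists of the polynomials homogeneous of degree $d_i$ in the $i$th set of variables for every $i$. It is stable under $\sigma$.

\subsection{Norms and transfers}
The \emph{norm} and the \emph{transfer} of $h\in\Fp[V]$ are the invariants
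$$\norm(h):=\prod_{c=0}^{p-1}\sigma^c(h),\qquad \tr(h):=\sum_{c=0}^{p-1}\sigma^c(h).$$
We put $N_i:=\norm(z_i)$. If $g$ is invariant then $g\tr(h)=\tr(gh)$, so the transfers form an ideal of $\Fp[V]^{C_p}$. The map $\tr$ preserves multi-degree.

\section{The Conjecture}

Shank's conjecture \cite[Conjecture~6.1]{S1}, \cite[\S3]{S2} asserts that $\Fp[V]^{C_p}$ is generated by $N_1,\dots,N_r$, finitely many integral invariants and finitely many transfers. This is the main theorem of \cite{W}, Theorem~9.15 there. We prove it as Theorem~\ref{conj}.

\section{Outline of the Proof}

We regard the variables belonging to $V_n$ as the coefficients of a binary form of degree $n-1$, and write that form as a product of $n-1$ linear forms. This embeds $\Fp[V]$ in $\Fp[m\,V_2]$, where $m=\sum_i(n_i-1)$. Since $n-1<p$, we can return by averaging over the permutations of the linear factors. Averaging carries transfers to transfers and liftable invariants to liftable invariants.

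Two facts about $m\,V_2$ then suffice. Modulo transfers, an invariant of degree at least $p-1$ in some copy of $V_2$ is divisible by the norm belonging to that copy. Modulo transfers, an invariant of degree less than $p$ in every copy is a polynomial in the obvious linear and quadratic invariants.

\begin{example}
Let $p\ge3$, and let $a$, $b=\Delta(a)$, $c=\Delta^2(a)$ be a basis of $V_3^*$. Take two pairs of variables with $\sigma(x_j)=x_j$ and $\sigma(y_j)=y_j+x_j$. The embedding is
$$a=y_1y_2,\qquad b=x_1y_2+x_2y_1+x_1x_2,\qquad c=2x_1x_2.$$
The norm of $a$ factors as $\norm(y_1)\norm(y_2)$. The invariant $(x_1y_2-x_2y_1)^2$ is symmetric in the two pairs and equals $b^2-bc-2ac+c^2/4$. Up to the last term, this is Dickson's quadratic invariant.
\end{example}

\section{Vector Invariants of $V_2$}\label{vector}

Let $P:=\Fp[m\,V_2]=\Fp[x_1,y_1,\dots,x_m,y_m]$, with $\sigma(x_j)=x_j$ and $\sigma(y_j)=y_j+x_j$. Here the multi-degree $(d_1,\dots,d_m)$ records the degree in each pair $(x_j,y_j)$. The $x_j$ and the determinants $u_{jk}:=x_jy_k-x_ky_j$ are invariant. A \emph{bracket monomial} is a product of some of the $x_j$ and $u_{jk}$ ($j<k$), with repetitions allowed.

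\begin{lemma}\label{large}
Let $f\in P^{C_p}$ have multi-degree $(d_1,\dots,d_m)$, and let $J$ be a set of indices with $d_j\ge p-1$ for all $j\in J$. Then
$$f=q\prod_{j\in J}\norm(y_j)+\tr(h)$$
for some multi-homogeneous $q\in P^{C_p}$ and $h\in P$, where $h$ has the multi-degree of $f$. In particular, if some $d_j$ equals $p-1$ then $f$ is a transfer.
\end{lemma}

\begin{proof}
Suppose first that $J=\{j\}$, and write $x,y$ for $x_j,y_j$. Since $d_j\ge p-1$, setting $y=0$ in $f$ leaves a polynomial of the form $x^{p-1}g$. Put
$$h:=(x^{p-1}-y^{p-1})\,g.$$
Then $h\equiv f\pmod y$. For $1\le c\le p-1$ the polynomial $\sigma^c(h)$ has the factor $x^{p-1}-(y+cx)^{p-1}$, which is divisible by $y$ because $c^{p-1}=1$. Hence $y$ divides $f-\tr(h)$. Being invariant, $f-\tr(h)$ is divisible by each of the $p$ pairwise non-proportional linear forms $\sigma^c(y)=y+cx$, and so by their product $\norm(y)$. The quotient $q$ is invariant. If $d_j=p-1$ then $q=0$ by degree.

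In the other pairs $q$ has the same degrees as $f$. For general $J$ we may therefore repeat the argument with $q$ and the next index, using that the transfers form an ideal.
\end{proof}

For small degrees we use the operators
$$D_{jk}:=x_j\frac{\partial}{\partial x_k}+y_j\frac{\partial}{\partial y_k},\qquad
\Omega_{jk}:=\frac{\partial^2}{\partial x_j\,\partial y_k}-\frac{\partial^2}{\partial x_k\,\partial y_j}.$$
For $j\ne k$ they satisfy Capelli's identity
\begin{equation}\label{capelli}
(D_{jj}+1)D_{kk}=D_{kj}D_{jk}+u_{jk}\Omega_{jk}.
\end{equation}
Indeed, the first order part of each side is $D_{kk}$. The second order parts agree because
\begin{multline*}
(x_j\xi_j+y_j\eta_j)(x_k\xi_k+y_k\eta_k)-(x_k\xi_j+y_k\eta_j)(x_j\xi_k+y_j\eta_k)\\
=u_{jk}(\xi_j\eta_k-\xi_k\eta_j),
\end{multline*}
where $\xi,\eta$ are commuting symbols standing for $\partial/\partial x,\partial/\partial y$.

\begin{proposition}\label{small}
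Let $f\in P^{C_p}$ have multi-degree $(d_1,\dots,d_m)$ with all $d_j<p$. Then $f$ is a linear combination of bracket monomials plus a transfer.
\end{proposition}

\begin{proof}
Let $A$ be the subalgebra of $P^{C_p}$ spanned by the bracket monomials and the transfers. The derivation $D_{jk}$ sends $x_k$ to $x_j$, sends $y_k$ to $y_j$, and kills the other variables. So it commutes with $\sigma$, and it sends each $x_l$ or $u_{ll'}$ to an element of the same kind or to zero. Therefore $D_{jk}(A)\subseteq A$.

We show that $f\in A$ by induction on $d_2+\dots+d_m$. If this sum is zero then $f=f(x_1,y_1)$. The polynomial $f(1,t)$ has degree less than $p$ and is constant on $\Fp$, so it is constant and $f$ is a scalar multiple of $x_1^{d_1}$.

Now let $d_k>0$ for some $k\ge2$. If $d_1=p-1$ then $f$ is a transfer by Lemma~\ref{large}, so assume that $d_1\le p-2$. By \eqref{capelli} and Euler's formula,
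$$(d_1+1)\,d_k\,f=D_{k1}(D_{1k}f)+u_{1k}\,\Omega_{1k}f.$$
The polynomial $D_{1k}f$ is invariant, and this equation shows that $\Omega_{1k}f$ is invariant too. Each is zero or has degree $d_1\pm1<p$ in the first pair and $d_k-1$ in the $k$th, the other degrees being unchanged. By induction both lie in $A$, and so the right hand side lies in $A$. Since $(d_1+1)d_k\ne0$ in $\Fp$, we conclude that $f\in A$.
\end{proof}

\section{Roots of Binary Forms}\label{forms}

We return to $V=\oplus_{i=1}^rV_{n_i}$. Put $m:=\sum_i(n_i-1)$ and partition $\{1,\dots,m\}$ into blocks $J_1,\dots,J_r$ with $|J_i|=n_i-1$. Let $\Sigma$ be the group of permutations preserving each block. Its order $\prod_i(n_i-1)!$ is prime to $p$.

Let $K$ be $\Fp$ or $\Zp$, and put $P_K:=K[x_1,y_1,\dots,x_m,y_m]$ with $\sigma$ acting as before. The group $\Sigma$ permutes the pairs $(x_j,y_j)$ and commutes with $\sigma$. For $\dd=(d_1,\dots,d_r)$, let $P_K(\dd)$ consist of the polynomials which are homogeneous of degree $d_i$ in $(x_j,y_j)$ for every $i$ and every $j\in J_i$.

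\begin{lemma}\label{roots}
The $K$-algebra homomorphism
$$\iota:K[M]\to P_K,\qquad z_{ik}\mapsto\Delta^k\Big(\prod_{j\in J_i}y_j\Big),$$
commutes with $\sigma$ and maps $K[M]_\dd$ isomorphically onto $P_K(\dd)^\Sigma$ for every $\dd$.
\end{lemma}

\begin{proof}
Define $e_{il}\in P_K$ by
$$\prod_{j\in J_i}(y_j+tx_j)=\sum_{l=0}^{n_i-1}e_{il}\,t^l.$$
Then $\sigma^c(e_{i0})$ is the value of this polynomial at $t=c$. The $k$th finite difference of $t^l$ is $0$ for $l<k$ and $k!$ for $l=k$. Hence $\Delta^{n_i}(e_{i0})=0$, which shows that $\iota$ commutes with $\sigma$. For the same reason
$$\iota(z_{ik})=k!\,e_{ik}+(\text{an integer combination of the }e_{il}\text{ with }l>k).$$
As $k<p$, this triangular substitution is invertible over $K$. It remains to see that the products $\prod_{i,l}e_{il}^{a_{il}}$ with $\sum_la_{il}=d_i$ for all $i$ form a basis of $P_K(\dd)^\Sigma$.

This is the fundamental theorem on symmetric polynomials, and the usual proof applies. Setting every $y_j=1$ identifies $P_K(\dd)$ with the polynomials of degree at most $d_i$ in each $x_j$, $j\in J_i$. It turns $e_{il}$ into the $l$th elementary symmetric polynomial of the block $J_i$. The lexicographic lead monomial of a $\Sigma$-invariant has weakly decreasing exponents along each block. Every such monomial within the degree bounds is the lead term of exactly one of our products. So these products are independent, and subtracting lead terms shows that they span.
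\end{proof}

We now identify $K[M]$ with its image under $\iota$; this is compatible with $\rho$. Since the norm is multiplicative,
\begin{equation}\label{norms}
N_i=\prod_{j\in J_i}\norm(y_j).
\end{equation}
By Lemma~\ref{roots}, the averaging operator
$$\Pi:=\frac1{|\Sigma|}\sum_{\tau\in\Sigma}\tau$$
projects $P_K(\dd)$ onto $K[M]_\dd$. It commutes with $\sigma$, with $\rho$ and with multiplication by elements of $K[M]$.

A bracket monomial $w\in P_{\Fp}(\dd)$ is the reduction of the same product $\widetilde w$ formed over $\Zp$. As $\sigma$ fixes $\widetilde w$, we have $\Pi(\widetilde w)\in\Zp[M]^\sigma$. Thus \emph{$\Pi(w)=\rho(\Pi(\widetilde w))$ is an integral invariant.}

\begin{theorem}\label{main}
Let $f\in\Fp[V]_\dd$ be invariant.
\begin{enumerate}
\item[(a)] If $d_i<p$ for all $i$, then $f=f'+\tr(h)$, where $h\in\Fp[V]_\dd$ and $f'$ is a linear combination of the integral invariants $\Pi(w)$ with $w\in P_{\Fp}(\dd)$ a bracket monomial.
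\item[(b)] If $d_i\ge p$ for some $i$, then $f=N_i\,q+\tr(h)$ with $q\in\Fp[V]^{C_p}$ and $h\in\Fp[V]_\dd$.
\end{enumerate}
\end{theorem}

\begin{proof}
View $f$ as an element of $P_{\Fp}(\dd)$. In case (a), Proposition~\ref{small} gives $f=\sum_wc_w\,w+\tr(h)$, and we may discard all components outside $P_{\Fp}(\dd)$. In case (b), Lemma~\ref{large} with $J=J_i$ and \eqref{norms} give $f=N_i\,q+\tr(h)$. Here $h\in P_{\Fp}(\dd)$ and $q\in P_{\Fp}(\dd')$, where $\dd'$ is $\dd$ with $d_i$ lowered by $p$. Applying $\Pi$, which fixes $f$, we obtain respectively
$$f=\sum_wc_w\,\Pi(w)+\tr(\Pi(h))\quad\text{and}\quad f=N_i\,\Pi(q)+\tr(\Pi(h)).\qedhere$$
\end{proof}

Part (a) contains \cite[Theorem~9.14]{W}. The conjecture follows by induction on degree.

\begin{theorem}\label{conj}
The algebra $\Fp[V]^{C_p}$ is generated by $N_1,\dots,N_r$, a finite set of integral invariants and a finite set of transfers. One may take
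\begin{itemize}
\item the integral invariants $\Pi(w)$, where $w\in P_{\Fp}(\dd)$ is a bracket monomial and all $d_i<p$;
\item the transfers $\tr(\gamma)$, where $\gamma$ is a monomial in the $z_{ik}$ with all exponents less than $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Both lists are finite. Each $z_{ik}$ is a root of $\prod_{c=0}^{p-1}(T-\sigma^c(z_{ik}))$, a monic polynomial of degree $p$ with invariant coefficients. So the monomials $\gamma$ generate $\Fp[V]$ as a module over $\Fp[V]^{C_p}$, and the $\tr(\gamma)$ generate the ideal of transfers. Note that $\tr(1)=0$. By Theorem~\ref{main}, every multi-homogeneous invariant of positive degree is now a sum of terms, each a proposed generator times an invariant of smaller degree. Induction on the degree finishes the proof.
\end{proof}

We also recover the refinement \cite[Corollary~9.16]{W}, which shortens the list of transfers.

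\begin{corollary}\label{explicit}
Fix a term order, and suppose that for each $i,k$ some invariant has lead term $z_{ik}^{b_{ik}}$ with $b_{ik}>0$. Then Theorem~\ref{conj} holds with $\gamma$ ranging over the monomials $\prod z_{ik}^{a_{ik}}$ with $0\le a_{ik}<b_{ik}$.
\end{corollary}

\begin{proof}
Every monomial is the lead term of an invariant times one of these $\gamma$. Hence they generate $\Fp[V]$ over $\Fp[V]^{C_p}$, which is the only property of the $\gamma$ used above.
\end{proof}

\section{Applications}

\subsection{The theorem of Campbell and Hughes}
For $V=m\,V_2$ the group $\Sigma$ is trivial. With $y_j>x_j$, the invariants $x_j$ and $\norm(y_j)$ have lead terms $x_j$ and $y_j^p$. Corollary~\ref{explicit} thus shows that $\Fp[m\,V_2]^{C_p}$ is generated by the $x_j$, the $u_{jk}$, the $\norm(y_j)$ and the $\tr(y_1^{a_1}\cdots y_m^{a_m})$ with $0\le a_j<p$. This is Richman's conjecture, proved in \cite{CH}.

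\subsection{Degrees of the integral generators}
The periodicity theorem shows that integral invariants are needed only when $d_i\le p-n_i$ for all $i$, and this is the bound used in \cite{W}. It plays no part in our proof, but it too follows from Lemma~\ref{large}, by the classical passage from symmetric to alternating polynomials.

\begin{proposition}
The conclusion of Theorem~\ref{main}(b) holds whenever $d_i>p-n_i$.
\end{proposition}

\begin{proof}
Let $\delta$ be the product of the $u_{jk}$ over all $j<k$ in $J_i$. For $\tau\in\Sigma$ we have $\tau(\delta)=\chi(\tau)\delta$, where $\chi(\tau)$ is the sign of $\tau$ on $J_i$. The invariant $\delta f$ has degree $d_i+n_i-2\ge p-1$ in each pair of $J_i$, so Lemma~\ref{large} gives $\delta f=N_i\,q+\tr(h)$. After applying $|\Sigma|^{-1}\sum_\tau\chi(\tau)\tau$ we may assume that $q$ and $h$ also transform by $\chi$. They are then divisible by $\delta$: on setting every $y_j=1$, this is the divisibility of an alternating polynomial by the Vandermonde determinant. (If $\delta\ne1$ then $p\ge n_i\ge3$, so $p$ is odd.) The quotients are $\Sigma$-invariant and lie in $\Fp[V]$ by Lemma~\ref{roots}. Thus $f=N_i\,(q/\delta)+\tr(h/\delta)$.
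\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G.~Almkvist, \emph{Representations of $\Z/p\Z$ in characteristic $p$ and reciprocity theorems}, J. Algebra \textbf{68} (1981), 1--27.

\bibitem{AF} G.~Almkvist and R.~Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. \textbf{641}, Springer, 1978, 1--111.

\bibitem{CH} H.~E.~A. Campbell and I.~P. Hughes, \emph{Vector invariants of $U_2(\Fp)$: a proof of a conjecture of Richman}, Adv. Math. \textbf{126} (1997), 1--20.

\bibitem{CSW} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau, \emph{Vector invariants for the two dimensional modular representation of a cyclic group of prime order}, Adv. Math. \textbf{225} (2010), 1069--1094.

\bibitem{D} L.~E. Dickson, \emph{On invariants and the theory of numbers}, The Madison Colloquium (1913); reprinted by Dover, 1966.

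\bibitem{HK} I.~Hughes and G.~Kemper, \emph{Symmetric powers of modular representations, Hilbert series and degree bounds}, Comm. Algebra \textbf{28} (2000), 2059--2088.

\bibitem{KR} J.~P.~S. Kung and G.-C. Rota, \emph{The invariant theory of binary forms}, Bull. Amer. Math. Soc. (N.S.) \textbf{10} (1984), 27--85.

\bibitem{R} D.~R. Richman, \emph{On vector invariants over finite fields}, Adv. Math. \textbf{81} (1990), 30--65.

\bibitem{S1} R.~J. Shank, \emph{S.A.G.B.I. bases for rings of formal modular seminvariants}, Comment. Math. Helv. \textbf{73} (1998), 548--565.

\bibitem{S2} R.~J. Shank, \emph{Classical covariants and modular invariants}, in: Invariant Theory in All Characteristics, CRM Proc. Lecture Notes \textbf{35}, Amer. Math. Soc., 2004, 241--249.

\bibitem{SW} R.~J. Shank and D.~L. Wehlau, \emph{Noether numbers for subrepresentations of cyclic groups of prime order}, Bull. London Math. Soc. \textbf{34} (2002), 438--450.

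\bibitem{W} D.~L. Wehlau, \emph{Invariants for the modular cyclic group of prime order via classical invariant theory}, J. Eur. Math. Soc. \textbf{15} (2013), 775--803. Statement numbers refer to arXiv:0912.1107.

\bibitem{We} H.~Weyl, \emph{The classical groups: their invariants and representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
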